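\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\QIC}{QIC}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\DISJ}{DISJ}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\idle}{\mathsf{idle}}
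\newcommand{\act}{\mathsf{active}}
\newcommand{\sto}{\mathsf{stored}}

\title{Information Potential across Scales: The Optimal Asymmetric
Tradeoff for Quantum Set Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum information complexity (QIC) charges a protocol for the information
that its messages carry. Yao and Zhou [arXiv:2609.39328] recently introduced
the information potential and used it to show that the $r$-message QIC of
$\AND$ is $\Omega(1/r)$. They deduced that a protocol for Set Disjointness in
which Alice sends $a$ qubits and Bob sends $b$ qubits must satisfy
$(a+1)(b+1)=\Omega(n)$, and they matched this up to logarithmic factors. In this
work, we develop a matrix-valued information potential and apply it over a long
range of resolvent scales. It yields a tradeoff between the two directional
information costs of $\AND$. The tradeoff contains the $\Omega(1/r)$ bound and
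remains nontrivial with unlimited interaction.

As an application, we determine the asymmetric entanglement-assisted quantum
communication complexity of Set Disjointness up to constant factors. If Alice
may send $1\le a\le\sqrt n$ qubits, then Bob needs
\[
 \Theta\Bigl(\min\Bigl\{n,\ \frac na\log\Bigl(2+\frac n{a^2}\Bigr)\Bigr\}\Bigr)
\]
qubits. For $a=n^{\alpha}$ with $0<\alpha<1/2$, this improves both the previous
lower bound and the previous upper bound by a factor of order $\log n$. The upper
bound comes from a new protocol that also uses an optimal number of messages. We
thus obtain the complete tradeoff between $a$, $b$ and the number of messages.
\end{abstract}

\tableofcontents

\section{Introduction}

Information complexity proves communication lower bounds by splitting the cost of
a large problem among many small ones. Touchette~\cite{Tou15} defined its quantum
version, quantum information complexity (QIC), and showed that it equals
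amortized quantum communication. Lauri\`ere and Touchette~\cite{LT17} later showed
that, on classical inputs, QIC pays both for the information that the receiver of
a message learns and for the information that the sender forgets.

The standard test of these methods is Set Disjointness. Alice holds
$x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and $\DISJ_n(x,y)=1$ when no coordinate
has $x_j=y_j=1$. Classically, its linear lower bound follows from a bound on the
information cost of the two-bit $\AND$~\cite{BYJKS04}. Its quantum communication
complexity is $\Theta(\sqrt n)$. The upper bound is due to Aaronson and
Ambainis~\cite{AA05}, following~\cite{BCW98,HdW02}, and the lower bound to
Razborov~\cite{Raz03}. For protocols with $r$ messages, Jain, Radhakrishnan and
Sen~\cite{JRS03} proved $\Omega(n/r^2)$, and Braverman, Garg, Ko, Mao and
Touchette~\cite{BGKMT15} proved $\Omega(n/(r\log^8r))$. Yao and Zhou~\cite{YZ26}
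reached the optimal $\Omega(n/r)$. Their tool, the \emph{information potential},
comes from the resolvent representation of relative entropy, and it shows directly
that the $r$-message QIC of $\AND$ is $\Omega(1/r)$.

In asymmetric communication complexity~\cite{MNSW98}, the two directions have
separate budgets. Suppose that Alice sends $a$ qubits and Bob sends $b\ge a$ qubits.
There are then effectively at most $2a+1$ messages, and in this way
\cite[Theorem~1.4]{YZ26} obtains $(a+1)(b+1)=\Omega(n)$. The same paper gives, for
$1\le k\le\sqrt n$, a protocol with $a=O(k\log(n+2))$ and
$b=O(\frac nk\log(k+1)+k\log^2(k+1))$ \cite[Theorem~8.1]{YZ26}. To our knowledge
these are the best known bounds. For $a=n^{\alpha}$ with $0<\alpha<1/2$, they place
Bob's cost between $n/a$ and $(n/a)\log^2n$. Counting messages cannot raise the lower
bound, since it treats a message of one qubit and a message of $\log n$ qubits alike.

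In this work, we close the gap and find that neither bound is tight: in this range
Bob's cost is $\Theta((n/a)\log n)$. The lower bound follows from a strengthening of
the theorem of~\cite{YZ26} on $\AND$, in which the number of messages is replaced by
the information cost of the party who says less.

\subsection{Main result}

Let $\mu_0$ be uniform on $\{00,01,10\}$, and let
$\mu_p=(1-p)\mu_0+p\delta_{11}$. We write $\QIC_A$ and $\QIC_B$ for the parts of the
information cost that come from Alice's messages and from Bob's messages. All
protocols may use prior entanglement. The lower bounds hold whichever party produces
the output, so the roles of Alice and Bob can be exchanged in them. Throughout,
$\log$ has base two.

\begin{theorem}\label{thm:and}
There is a universal constant $c>0$ with the following property. Let
$0\le p\le1/2$, $0\le\eps<1/2$ and $\gamma=1-2\sqrt{\eps(1-\eps)}$. Let $\Pi$ compute
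$\AND$ with worst-case error at most $\eps$, using at most $r\ge1$ messages. If
$\QIC_A(\Pi,\mu_p)\le I_A$ and $\QIC_B(\Pi,\mu_p)\le I_B$, where $I_A\le I_B$, then
\[
 I_B\cdot\min\left\{r,\ 1+\frac{I_A}{p\,\log\bigl(2+\frac{I_B}{I_A+p}\bigr)}\right\}
 \ge c\gamma^2 .
\]
For $p=0$ the minimum is understood to be $r$.
\end{theorem}

The case $p=0$ is the main theorem of~\cite{YZ26}. The second entry of the minimum is
the new part, and it does not involve $r$. One consequence is the information
complexity of $\AND$ for every $r$ and every $p\le1/2$.

\begin{corollary}\label{cor:and}
For $r\ge1$ and $0\le p\le1/2$, the infimum of $\QIC(\Pi,\mu_p)$ over protocols for
$\AND$ with at most $r$ messages and worst-case error at most $1/3$ is
$\Theta(1/r+\sqrt p)$.
\end{corollary}

A direct-sum argument transfers Theorem~\ref{thm:and} to any number of instances of
Set Disjointness.

\begin{theorem}\label{thm:lower}
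Suppose that a protocol solves $m\ge1$ instances of $\DISJ_n$, and that on every input
each of its $m$ answers is correct with probability at least $2/3$. Suppose that it
uses at most $r$ messages, that Alice sends at most $a$ qubits, and that Bob sends at
most $b$ qubits, where $a\le b$. Then
\[
 b\cdot\min\left\{r,\ 1+\frac{a}{m\log\bigl(2+\frac b{a+m}\bigr)}\right\}=\Omega(mn).
\]
\end{theorem}

This contains the bounds $\Omega(n/r)$, $\Omega(mn/r)$ and $(a+1)(b+1)=\Omega(n)$
of~\cite{YZ26}. It also shows that $O(\log n)$ qubits from Alice force $\Omega(n)$ qubits
from Bob, where the product bound gives only $\Omega(n/\log n)$. The next theorem
supplies a matching protocol.

\begin{theorem}\label{thm:upper}
For all integers $1\le k\le\sqrt n$, there is a protocol for $\DISJ_n$ with $O(k)$
messages in which Alice sends $O(k\log(2n/k^2))$ qubits and Bob sends $O(n/k)$ qubits.
Bob produces the output. He never errs on disjoint inputs, and his error on other
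inputs can be made smaller than any fixed positive constant.
\end{theorem}

The two theorems together determine the tradeoff.

\begin{theorem}\label{thm:tight}
Consider protocols for $\DISJ_n$ with worst-case error at most $1/3$.
\begin{enumerate}
\item For an integer $1\le a\le\sqrt n$, let $b^*$ be the least number of qubits that Bob
must send when Alice sends at most $a$ qubits. Then
\[
 b^*+1=\Theta\Bigl(\min\Bigl\{n,\ \frac na\log\Bigl(2+\frac n{a^2}\Bigr)\Bigr\}\Bigr).
\]
\item If integers $1\le a\le b$ and $r\ge1$ satisfy
$b\cdot\min\{r,\,1+a/\log(2+\frac b{a+1})\}\ge n$, then there is a protocol with $O(r)$
messages, $O(a)$ qubits from Alice and $O(b)$ qubits from Bob. Thus the case $m=1$ of
Theorem~\ref{thm:lower} is optimal in all three resources at once.
\end{enumerate}
\end{theorem}

\subsection{Technical Contribution}

We build on the central observation of~\cite{YZ26}. Relative entropy is an integral of
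quadratic optimization problems indexed by a scale $u$, and at each scale its
data-processing gap is a squared distance. The underlying integral representations go
back to Petz~\cite{Pet85} and Kosaki~\cite{Kos86}. Yao and Zhou keep the scales
$u\in[1,2]$. They perturb the input distribution and control the effect by a stability
estimate, which costs an additive error for every message.

We change this argument in two ways. First, our potential is a $2\times2$ Gram matrix
$V$, with one row for each value of Alice's bit. It comes from a least-squares problem in
which Bob tries to turn the states for $y=0$ into the states for $y=1$. A message enlarges
or shrinks the subspace available to him, so every increment of $V$ is semidefinite.
Correctness forces the off-diagonal entry to move by a constant. By Cauchy--Schwarz, as in
the adversary method~\cite{Amb02}, the total variations of $V_{00}$ and $V_{11}$ then have
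product $\Omega(1)$. No stability estimate is needed.

Second, we make $y=1$ rare, giving it a weight $\beta$ of about $I_A/I_B$. The argument
then works at every scale $u\in[\beta,1]$. The information cost pays for the integral of the
increments against $du/u$, so at some scale Alice's messages move $V_{11}$ by only
$O(I_A/(p\log(1/\beta)))$. This is the source of the logarithm.

For the protocol, we arrange the coordinates into $M\approx n/k^2$ rows. In each round, Bob
sends one bit from every row, at a column chosen in superposition by shared entanglement.
Alice keeps these bits and names only a row in which she sees an intersection. Each round
finds the intersection with amplitude about $1/k$. As in the protocol of~\cite{YZ26}, we
want these amplitudes to add up coherently. To arrange this, we write the element found
back into the entanglement that later rounds will use, and erase the record of having found
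it. Doing so separately for each round would cost an extra $\log k$ qubits per round. We
split the element into components of geometrically decreasing norm and write the small
components in large batches, which removes this cost. Geometrically decaying costs also
drive the protocol of~\cite{AA05}. Our analysis follows an auxiliary vector through the
protocol, in the spirit of the catalysts of Belovs and Yolcu~\cite{BY23}.

\section{Preliminaries}

\subsection{Quantum information}

Entropies are measured in nats. For positive semidefinite operators, not necessarily of
trace one, put
\[
 S(C\mid K)_\rho=-\Tr\rho_{KC}\ln\rho_{KC}+\Tr\rho_K\ln\rho_K,\qquad
 D(\rho\Vert\sigma)=\Tr\rho(\ln\rho-\ln\sigma).
\]
The first quantity is homogeneous of degree one in $\rho$. Conditional mutual information is
$I(R:C\mid K)=S(C\mid K)-S(C\mid KR)$, and fidelity is
$F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$.

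\begin{lemma}[\cite{Wat18,MDSFT13}]\label{lem:facts}
The following hold.
\begin{enumerate}
\item $S(C\mid K)$ is concave in the state and does not decrease under a channel on $K$. On a
pure state of $KCK'$ it equals $-S(C\mid K')$. Relative entropy does not increase under
partial trace. For states, $0\le I(R:C\mid K)\le2\ln\dim C$.
\item For states, $D(\rho\Vert\sigma)\ge-2\ln F(\rho,\sigma)$, the function $\sqrt{2-2F}$ is a
metric, and $F(\rho,\sigma)^2\le1-\frac14\norm{\rho-\sigma}_1^2$.
\item (Uhlmann) For unit vectors $\psi,\phi$ on $AB$, the maximum of
$\abs{\langle\psi,U\phi\rangle}$ over unitaries $U$ on $B$ is the fidelity of their marginals
on $A$.
\end{enumerate}
\end{lemma}

\subsection{Quantum communication protocols}

After deferring measurements and adding all ancillas at the start, a protocol has the
following form.

\begin{definition}\label{def:protocol}
A protocol acts on a finite set of qubits with Hilbert space $\mathcal H$. They start in a
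pure state that is independent of the inputs, and each qubit is owned by Alice or by Bob. In a
\emph{local step}, a party applies a unitary to the qubits it owns, and this unitary may depend
on its input. A \emph{message} transfers the ownership of some qubits. At the end, a designated
party measures its qubits to obtain the output.
\end{definition}

We write $\psi^{xy}\in\mathcal H$ for the current state on input $(x,y)$. The inputs are kept in
separate registers $X,Y$ and serve only as controls. Such protocols are called \emph{safe}.

\subsection{Quantum information complexity}

Consider message $t$. Let $C$ be the register sent, and let $A$ and $B$ be the other qubits of
Alice and of Bob. For nonnegative weights $w$ on the inputs, put
$\omega^w=\sum_{x,y}w(x,y)\proj{xy}_{XY}\otimes\proj{\psi^{xy}}$.

\begin{definition}\label{def:qic}
The cost of message $t$ is
\[
 c_t(w)=\tfrac12\bigl[S(C\mid XA)_{\omega^w}+S(C\mid YB)_{\omega^w}\bigr].
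\]
For a distribution $\mu$, let $\QIC_A(\Pi,\mu)$ and $\QIC_B(\Pi,\mu)$ be the sums of $c_t(\mu)$
over Alice's messages and over Bob's messages. Their sum is $\QIC(\Pi,\mu)$.
\end{definition}

The next lemma collects known properties~\cite{Tou15,BGKMT15,LT17} in the form we need. Its
first part says that Definition~\ref{def:qic} agrees with Touchette's definition.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item For a distribution $\mu$, purify $\omega^\mu$ by a register $R$ that holds a copy of $(x,y)$.
Then $2c_t(\mu)=I(R:C\mid XA)=I(R:C\mid YB)$. In particular, $c_t(\mu)$ lies between $0$ and the
number of qubits in $C$.
\item If $w\le\lambda w'$ entrywise, then $c_t(w)\le\lambda c_t(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By purity, $S(C\mid YBR)=-S(C\mid XA)$ and $S(C\mid XAR)=-S(C\mid YB)$, which gives the first part.
The function $c_t$ is concave, homogeneous and nonnegative. Hence
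$\lambda c_t(w')\ge c_t(w)+c_t(\lambda w'-w)\ge c_t(w)$.
\end{proof}

For a protocol that is not safe, the same calculation gives the cost
$\frac12[S(C\mid A)+S(C\mid B)]$. Keeping copies $X,Y$ of the inputs can only decrease this
expression. Restricting to safe protocols therefore loses nothing, in either direction.

\section{A Matrix-Valued Information Potential}\label{sec:potential}

We first write relative entropy in terms of operators on the purifying system. We then define the
potential and bound its increments, over all scales together, by the cost of a message.

\subsection{From relative entropy to least squares}

The following is a finite-dimensional form of the representations in~\cite{Pet85,Kos86}.

\begin{lemma}\label{lem:resolvent}
Let $\phi\in\mathcal A\otimes\mathcal B$ and $f\in\mathcal A\otimes\mathcal B'$ be vectors whose
marginals $\rho$ and $\sigma$ on $\mathcal A$ satisfy $\supp\rho\subseteq\supp\sigma$. For $u>0$, let
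\[
 E_u=\min_{N:\mathcal B'\to\mathcal B}\bigl(\norm{\phi-Nf}^2+u\norm{N^\dagger\phi}^2\bigr).
\]
Then
\[
 D(\rho\Vert\sigma)=\int_0^\infty\Bigl(E_u-\frac{u\Tr\rho}{1+u}\Bigr)\frac{du}u .
\]
\end{lemma}

\begin{proof}
Take Schmidt decompositions $\phi=\sum_j\sqrt{r_j}\,v_j\otimes v'_j$ and
$f=\sum_k\sqrt{s_k}\,w_k\otimes w'_k$ with $r_j,s_k>0$. Each $v_j$ lies in the span of the $w_k$.
With $n_{jk}=\langle v'_j,Nw'_k\rangle$, the objective is at least
\[
 \sum_{j,k}\Bigl(\bigl\lvert\sqrt{r_j}\langle w_k,v_j\rangle-\sqrt{s_k}\,n_{jk}\bigr\rvert^2
 +ur_j\abs{n_{jk}}^2\Bigr),
\]
with equality for $N=\sum_{j,k}n_{jk}\ket{v'_j}\bra{w'_k}$. Minimizing each term gives
\[
 E_u=\sum_{j,k}r_j\abs{\langle w_k,v_j\rangle}^2\,\frac{ur_j}{s_k+ur_j}.
\]
The lemma follows from
$\int_0^\infty\bigl(\frac r{s+ur}-\frac1{1+u}\bigr)du=\ln(r/s)$.
\end{proof}

\subsection{Definition and basic properties}

Fix a protocol on one-bit inputs and parameters $\beta\in(0,1/2]$, $\kappa\in[0,1]$ and $u>0$. At
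any moment of the protocol, put
\[
 \tau=\proj{\psi^{01}}+\kappa\proj{\psi^{11}}.
\]
Let $\mathcal K=\mathcal H\oplus\mathcal H\oplus L(\mathcal H)^{\oplus3}$, where the operator space
$L(\mathcal H)$ carries the Hilbert--Schmidt inner product. For a triple $N=(N_0,N_1,N_2)$ of
operators on Bob's current qubits, define
\[
 \Lambda(N)=\Bigl(N_0\psi^{00}+\sqrt\beta N_1\psi^{01},\
 N_0\psi^{10}+\sqrt{\beta\kappa}N_2\psi^{11},\
 \bigl(\sqrt u\,\tau^{1/2}N_j\bigr)_{j=0,1,2}\Bigr)\in\mathcal K .
\]
The map $\Lambda$ is linear. Put $e_0=(\psi^{01},0,0,0,0)$ and $e_1=(0,\psi^{11},0,0,0)$.

\begin{definition}[Matrix potential]\label{def:potential}
Let $P$ project onto the orthogonal complement of the image of $\Lambda$. The potential at scale $u$
is the matrix $V$ with entries $V_{ij}=\langle e_i,Pe_j\rangle$, for $i,j\in\{0,1\}$.
\end{definition}

Thus $0\le V_{ii}\le1$. For $z\in\mathbb C^2$, the number $z^\dagger Vz$ is the squared distance from
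$z_0e_0+z_1e_1$ to the image of $\Lambda$. Explicitly,
\begin{equation}\label{eq:variational}
\begin{aligned}
 z^\dagger Vz=\min_N\Bigl\{&\norm{z_0\psi^{01}-N_0\psi^{00}-\sqrt\beta N_1\psi^{01}}^2
 +\norm{z_1\psi^{11}-N_0\psi^{10}-\sqrt{\beta\kappa}N_2\psi^{11}}^2\\
 &+u\sum_{j=0}^2\bigl(\norm{N_j^\dagger\psi^{01}}^2+\kappa\norm{N_j^\dagger\psi^{11}}^2\bigr)\Bigr\}.
\end{aligned}
\end{equation}
The essential operator is $N_0$, which has to serve for both values of $x$. The operators $N_1$ and
$N_2$ are present so that the relative entropies below are taken against an average state.

Let $\Delta_tV$ be the change in $V$ caused by message $t$, and put
$g_{t,i}(u)=\abs{\Delta_tV_{ii}}$.

\begin{lemma}\label{lem:basic}
Local steps do not change $V$. The matrix $\Delta_tV$ is positive semidefinite if Bob sends message
$t$, and negative semidefinite if Alice sends it. In both cases $g_{t,i}\le1$ and
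$\abs{\Delta_tV_{10}}\le\sqrt{g_{t,0}\,g_{t,1}}$.
\end{lemma}

\begin{proof}
Suppose that Alice applies $U^x$. This unitary commutes with every $N_j$, and each norm
in~\eqref{eq:variational} involves a single value of $x$. So the objective is unchanged. Suppose that
Bob applies $U^y$. The substitution $N_0\mapsto U^1N_0(U^0)^\dagger$ and
$N_j\mapsto U^1N_j(U^1)^\dagger$ for $j=1,2$ is a bijection that turns the old objective into the new
one. Since $V$ is determined by its quadratic form, it is unchanged in both cases.

A message leaves the vectors $\psi^{xy}$ as they are. It shrinks the image of $\Lambda$ if Bob sends
it, and enlarges the image if Alice sends it. Hence $\Delta_tV_{ij}=\pm\langle Qe_i,Qe_j\rangle$ for an
orthogonal projection $Q$, with the stated sign. The remaining claims follow from $\norm{e_i}=1$ and
Cauchy--Schwarz.
\end{proof}

\subsection{Increments and QIC}

\begin{theorem}\label{thm:increment}
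Let $w(00)=w(10)=1$, $w(01)=\beta$ and $w(11)=\beta\kappa$. For every message $t$,
\[
 \int_0^\infty\bigl(\beta g_{t,0}(u)+\beta\kappa\,g_{t,1}(u)\bigr)\frac{du}u\le2c_t(w).
\]
\end{theorem}

\begin{proof}
Introduce a qubit $X'$ on Alice's side and a three-dimensional register $E$ on Bob's side. Define
\begin{align*}
 \phi_\circ&=\ket0_{X'}\psi^{00}+\ket1_{X'}\psi^{10},\qquad
 \phi_\pm=\ket0_{X'}\psi^{01}\pm\sqrt\kappa\,\ket1_{X'}\psi^{11},\\
 f&=\ket0_E\,\phi_\circ+\sqrt\beta\,\ket1_E\ket0_{X'}\psi^{01}
 +\sqrt{\beta\kappa}\,\ket2_E\ket1_{X'}\psi^{11}.
\end{align*}
Let $\rho^\circ,\rho^\pm,\sigma$ be their marginals on $X'AC$. With $\lambda_\circ=1$ and
$\lambda_\pm=\beta/2$, we have $\sigma=\sum_j\lambda_j\rho^j$, because the two signs cancel the cross
terms. For $j\in\{\circ,+,-\}$, put
\[
 \delta_j=D(\rho^j_{X'AC}\Vert\sigma_{X'AC})-D(\rho^j_{X'A}\Vert\sigma_{X'A})\ge0 .
\]

Identify a triple $(N_0,N_1,N_2)$ with the operator $\sum_i\bra i_E\otimes N_i$. The objective of
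Lemma~\ref{lem:resolvent} for the pair $(\phi_\pm,f)$ is then exactly~\eqref{eq:variational} with
$z=z_\pm:=(1,\pm\sqrt\kappa)$. Apply that lemma once with Alice owning $C$ and once with Bob owning
$C$, and subtract. By Lemma~\ref{lem:basic},
\[
 \delta_\pm=\int_0^\infty\abs{z_\pm^\dagger(\Delta_tV)z_\pm}\,\frac{du}u .
\]
Since $\Delta_tV$ is semidefinite, the two integrands average to $g_{t,0}+\kappa g_{t,1}$. The integral
in the theorem therefore equals $\frac\beta2(\delta_++\delta_-)$, which is at most
\[
 \sum_j\lambda_j\delta_j=S(C\mid X'A)_\sigma-\sum_j\lambda_jS(C\mid X'A)_{\phi_j}.
\]

Dephasing $X'$ turns $\sigma$ into $\omega^w_{XAC}$, so the first term is at most
$S(C\mid XA)_{\omega^w}$. Each $\phi_j$ is pure on $X'ABC$, so
$-S(C\mid X'A)_{\phi_j}=S(C\mid B)_{\phi_j}$. The marginal of $\phi_\circ$ on $BC$ is the block $y=0$ of
$\omega^w_{YBC}$. The marginal of either $\phi_\pm$, multiplied by $\beta$, is the block $y=1$. Hence
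\[
 -\sum_j\lambda_jS(C\mid X'A)_{\phi_j}=S(C\mid YB)_{\omega^w}.
\]
Adding the two estimates gives $2c_t(w)$.
\end{proof}

\section{Application of the Matrix Potential to AND}\label{sec:and}

In this section and the next, $\Pi,p,\gamma,I_A,I_B$ are as in Theorem~\ref{thm:and}. Let $V^{\ini}$ and
$V^{\fin}$ be the initial and final potentials. Let $G_i(u)$ be the sum of $g_{t,i}(u)$ over Alice's
messages. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:variation}
 \sum_tg_{t,i}=2G_i+V^{\fin}_{ii}-V^{\ini}_{ii}
 \qquad\text{and}\qquad V^{\fin}_{ii}\ge V^{\ini}_{ii}-G_i ,
\end{equation}
where the sum runs over all messages.

\begin{lemma}\label{lem:scale}
If $\beta\kappa\le p$, then there is a scale $u\in[\beta,1]$ with
\[
 \beta G_0(u)+\beta\kappa\,G_1(u)\le\frac{12I_A}{\ln(1/\beta)} .
\]
\end{lemma}

\begin{proof}
Each of $00,01,10$ has mass at least $1/6$ under $\mu_p$. So the weights in
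Theorem~\ref{thm:increment} satisfy $w\le6\mu_p$, and $c_t(w)\le6c_t(\mu_p)$ by Lemma~\ref{lem:cost}. Sum
Theorem~\ref{thm:increment} over Alice's messages and restrict the integral to $[\beta,1]$. This interval
has measure $\ln(1/\beta)$ under $du/u$.
\end{proof}

\begin{lemma}\label{lem:terminal}
If $\kappa\le I_B$ and $\beta\le u\le1$, then $V^{\fin}_{00}\le V^{\ini}_{00}+28I_B$ and
\[
 \abs{V^{\fin}_{10}-V^{\ini}_{10}}\ge\frac{\gamma-10\sqrt{I_B}}7-\sqrt{28I_B+G_0(u)} .
\]
\end{lemma}

We prove Lemma~\ref{lem:terminal} in Section~\ref{sec:terminal}. The theorem follows from these two lemmas
by a choice of $\beta$ and $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:and}]
The minimum in the theorem is at least $1$, so we may assume $I_B\le(\gamma/140)^2$. We may also assume
$I_B>0$, since the bound $rI_B\ge c\gamma^2$ for all admissible positive $I_B$ excludes $I_B=0$.

Suppose that $\beta$ and $\kappa$ satisfy
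\begin{equation}\label{eq:conditions}
 \beta\kappa\le p,\qquad\kappa\le I_B,\qquad I_A\le2\beta I_B ,
\end{equation}
and take $u$ from Lemma~\ref{lem:scale}. Then $G_0\le24I_B/\ln2\le35I_B$, and Lemma~\ref{lem:terminal} gives
\[
 \abs{V^{\fin}_{10}-V^{\ini}_{10}}\ge\frac\gamma7-\Bigl(\frac{10}7+\sqrt{63}\Bigr)\sqrt{I_B}
 \ge\frac\gamma7-10\sqrt{I_B}\ge\frac\gamma{14}.
\]
By~\eqref{eq:variation} and Lemma~\ref{lem:terminal}, $\sum_tg_{t,0}\le98I_B$. Also,
$\sum_tg_{t,1}\le\min\{r,\,2G_1+1\}$. Lemma~\ref{lem:basic} and Cauchy--Schwarz now yield
\begin{equation}\label{eq:master}
 \frac{\gamma^2}{196}\le\Bigl(\sum_t\sqrt{g_{t,0}\,g_{t,1}}\Bigr)^2
 \le98I_B\cdot\min\{r,\ 2G_1+1\}.
\end{equation}

The choice $\beta=1/2$, $\kappa=0$ satisfies~\eqref{eq:conditions} and proves $rI_B=\Omega(\gamma^2)$. If
$p>0$, we also choose
\[
 \beta=\min\Bigl\{\frac12,\ \frac{I_A+p}{I_B}\Bigr\},\qquad
 \kappa=\min\Bigl\{\frac p\beta,\ I_B\Bigr\}.
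\]
Again~\eqref{eq:conditions} holds. Moreover $\beta\kappa=\min\{p,I_B/2\}$, so
$I_A/(\beta\kappa)\le I_A/p+2$. Put $\zeta=I_B/(I_A+p)$. Since $\max\{2,\zeta\}^2\ge2+\zeta$, we have
$\ln(1/\beta)\ge\frac13\log(2+\zeta)$. Lemma~\ref{lem:scale} gives
\[
 G_1\le\frac{12}{\ln(1/\beta)}\Bigl(\frac{I_A}p+2\Bigr)\le\frac{36I_A}{p\log(2+\zeta)}+35 .
\]
Substituting this into~\eqref{eq:master} proves the bound for the second entry of the minimum.
\end{proof}

\section{The Potential at the Two Ends of the Protocol}\label{sec:terminal}

We solve the least-squares problem exactly at the start of the protocol. We then reuse the solution at the
end, corrected by a unitary on Bob's side.

\subsection{The final states}

The following alignment argument is that of~\cite{JRS03,YZ26}, with the two directions kept apart.

\begin{lemma}\label{lem:alignment}
At the end of the protocol there is a unitary $U$ on Bob's qubits such that
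$\langle\psi^{01},U\psi^{00}\rangle$ is real and at least $1-12I_B$, and such that
$\chi=\langle\psi^{11},U\psi^{10}\rangle$ satisfies $\abs\chi\le1-\gamma+10\sqrt{I_B}$.
\end{lemma}

\begin{proof}
Let $\mu'$ be uniform on $\{00,01\}$, and let $h$ be the mutual information between $Y$ and Alice's qubits
under $\mu'$. Initially $h=0$. It can increase only when Bob sends a message, and then it increases by
\[
 I(Y:C\mid A)=S(C\mid A)+S(C\mid YB)=2c_t(\mu')\le6c_t(\mu_p).
\]
Here we used the purity of each $\psi^{0y}$ and the inequality $\mu'\le3\mu_p$. So $h\le6I_B$ at the end.

Let $\rho_0,\rho_1$ be Alice's final marginals on inputs $00,01$, and let $\bar\rho$ be their average. By
Lemma~\ref{lem:facts},
\[
 h=\frac12\sum_yD(\rho_y\Vert\bar\rho)\ge\sum_y\bigl(1-F(\rho_y,\bar\rho)\bigr)
 \ge\frac12\bigl(1-F(\rho_0,\rho_1)\bigr).
\]
The last step is the triangle inequality for $\sqrt{2-2F}$. Uhlmann's theorem gives $U$, and
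$\norm{U\psi^{00}-\psi^{01}}^2\le24I_B$. By symmetry there is a unitary $U'$ on Alice's qubits with
$\norm{U'\psi^{00}-\psi^{10}}^2\le24I_A\le24I_B$.

If Alice produces the output, her marginals on $10$ and $11$ are at trace distance at least $1-2\eps$. Their
fidelity is then at most $1-\gamma$, so $\abs\chi\le1-\gamma$. If Bob produces the output, the same reasoning on
$01$ and $11$ gives $\abs{\langle\psi^{11},U'\psi^{01}\rangle}\le1-\gamma$. Since $U$ and $U'$ commute,
\[
 \norm{U\psi^{10}-U'\psi^{01}}\le\norm{\psi^{10}-U'\psi^{00}}+\norm{U\psi^{00}-\psi^{01}}
 \le10\sqrt{I_B},
\]
which completes the proof.
\end{proof}

\subsection{The initial potential}

\begin{lemma}\label{lem:initial}
Let $\beta\le u\le1$ and $\bar u=u(1+\kappa)$. There are real numbers $\nu,n_1,n_2$ such that, with
$m_1=\sqrt\beta\,n_1$ and $m_2=-\sqrt{\beta\kappa}\,n_2$,
\[
 \tfrac17\le\nu\le1,\qquad0\le m_1\le1,\qquad0\le m_2\le\kappa,
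\]
and
\[
 V^{\ini}_{00}=(1-m_1-\nu)^2+(\nu-m_2)^2+\bar u(\nu^2+n_1^2+n_2^2),\qquad
 V^{\ini}_{10}=m_2-\nu .
\]
\end{lemma}

\begin{proof}
Initially all four vectors $\psi^{xy}$ equal one vector $\psi$. Consider~\eqref{eq:variational} with $z=(1,0)$.
Replacing each $N_j$ by the scalar $\langle\psi,N_j\psi\rangle$ projects every vector in the objective onto
$\psi$, so it cannot increase the objective. Hence there is a scalar minimizer $N=(\nu,n_1,n_2)$, and it minimizes
\[
 \abs{1-\nu-\sqrt\beta\,n_1}^2+\abs{\nu+\sqrt{\beta\kappa}\,n_2}^2
 +\bar u\bigl(\abs\nu^2+\abs{n_1}^2+\abs{n_2}^2\bigr).
\]
For fixed $\nu$, the optimal $n_1$ and $n_2$ give
\[
 m_1=\frac{\beta(1-\nu)}{\bar u+\beta},\qquad m_2=\frac{\beta\kappa\nu}{\bar u+\beta\kappa}.
\]
What remains is $h_1\abs{1-\nu}^2+(h_2+\bar u)\abs\nu^2$, where $h_1=\bar u/(\bar u+\beta)$ and
$h_2=\bar u/(\bar u+\beta\kappa)$. So $\nu=h_1/(h_1+h_2+\bar u)$. The stated ranges follow from
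$\beta\le\bar u\le2$, $h_1\ge1/2$ and $h_2\le1$. Finally $Pe_0=e_0-\Lambda(N)$, which gives both entries.
\end{proof}

\subsection{Proof of the terminal bound}

\begin{proof}[Proof of Lemma~\ref{lem:terminal}]
At the end of the protocol, let $d=e_0-\Lambda(\nu U,n_1,n_2)$, with $U$ and the scalars from the two preceding
lemmas. The first two components of $d$ are
\[
 (1-m_1)\psi^{01}-\nu U\psi^{00}\qquad\text{and}\qquad m_2\psi^{11}-\nu U\psi^{10}.
\]
Since $U$ is unitary, the other components have total squared norm $\bar u(\nu^2+n_1^2+n_2^2)$. Therefore
\begin{align*}
 \norm d^2&=V^{\ini}_{00}+2\nu(1-m_1)\bigl(1-\langle\psi^{01},U\psi^{00}\rangle\bigr)
 +2\nu m_2(1-\operatorname{Re}\chi)\\
 &\le V^{\ini}_{00}+24I_B+4\kappa\le V^{\ini}_{00}+28I_B .
\end{align*}
The first claim follows because $V^{\fin}_{00}\le\norm d^2$.

The vector $d-Pe_0$ lies in the image of $\Lambda$, so it is orthogonal to $Pe_0$. By~\eqref{eq:variation},
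\[
 \norm{d-Pe_0}^2=\norm d^2-V^{\fin}_{00}\le28I_B+G_0 .
\]
Thus $V^{\fin}_{10}=\langle e_1,Pe_0\rangle$ is within $\sqrt{28I_B+G_0}$ of
\[
 \langle e_1,d\rangle=m_2-\nu\chi=V^{\ini}_{10}+\nu(1-\chi).
\]
The second claim follows from $\nu\ge1/7$ and $\abs{1-\chi}\ge\gamma-10\sqrt{I_B}$.
\end{proof}

\section{Lower Bounds for Set Disjointness}\label{sec:disj}

We use the embedding of~\cite{Tou15,BGKMT15}. We give the proof because we need it for each direction separately,
and under a distribution that puts mass on $11$.

\begin{lemma}\label{lem:embedding}
Let $\Pi$ solve $m$ instances of $\DISJ_n$, each with worst-case error at most $\eps$. Suppose that Alice sends at
most $a$ qubits and Bob at most $b$. For every $p$ there is a protocol $\Pi'$ for $\AND$ with the same number of
messages, worst-case error at most $\eps+np$, and
\[
 \QIC_A(\Pi',\mu_p)\le\frac{3a}{mn},\qquad\QIC_B(\Pi',\mu_p)\le\frac{3b}{mn}.
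\]
\end{lemma}

\begin{proof}
Number the coordinates $1,\dots,mn$. The protocol $\Pi_i$ places its input in coordinate $i$. For each $j\ne i$ it
uses the shared state $\sum_{x,y}\sqrt{\mu_p(x,y)}\ket x_{X_j}\ket y_{Y_j}\ket{xy}_{R_j}$. Alice owns $X_j$ and Bob
owns $Y_j$. The register $R_j$ is never touched; it belongs to Bob if $j<i$ and to Alice if $j>i$. The parties run
$\Pi$ and negate the answer for the instance that contains $i$. The other coordinates of that instance contain an
intersection with probability at most $np$, which gives the error bound.

On the purified input $\mu_p$, the global state of $\Pi_i$ is that of $\Pi$ on the purified input
$\mu_p^{\otimes mn}$. By Lemma~\ref{lem:cost}, message $t$ of $\Pi_i$ costs
$\frac12I(R_i:C\mid Y_1\cdots Y_{mn}\,B\,R_1\cdots R_{i-1})$, whichever party sends it. By the chain rule these costs
sum over $i$ to the cost of message $t$ of $\Pi$, which is at most its length. Hence
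$\sum_i\QIC_A(\Pi_i,\mu_p)\le a$ and $\sum_i\QIC_B(\Pi_i,\mu_p)\le b$. Each of the two required inequalities fails for
at most a third of the indices, so some $\Pi_i$ satisfies both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:embedding} with $p=1/(12n)$. The resulting protocol has error at most $5/12$. Now apply
Theorem~\ref{thm:and} with $I_A=3a/(mn)$ and $I_B=3b/(mn)$. The claim follows from
\[
 \frac{I_A}p=\frac{36a}m,\qquad\frac{I_B}{I_A+p}=\frac b{a+m/36}\ge\frac b{a+m}.\qedhere
\]
\end{proof}

\section{An Optimal Asymmetric Protocol for Set Disjointness}\label{sec:protocol}

The main work is the case of a unique intersection.

\begin{proposition}\label{prop:unique}
Let $M,L\ge1$, and let the inputs be indexed by $[M]\times\{0,1\}^L$. There is a protocol with $O(2^{L/2})$ messages in
which Alice sends $O(2^{L/2}\log(2M))$ qubits and Bob sends $O(2^{L/2}M)$ qubits. On disjoint inputs Bob never reports
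an intersection. On inputs with exactly one intersection he reports one with probability $\Omega(1)$.
\end{proposition}

\subsection{Shared registers}

A \emph{shared register} stores the basis state $\ket z$ as $\ket z\ket z$, with one copy at each party. We describe it
by the single ket $\ket z$. Four kinds of operation are available.
\begin{enumerate}
\item Prior entanglement supplies shared registers in any fixed state.
\item A permutation of the basis states of shared registers is free, since each party applies it locally.
\item A unitary on $d$ shared qubits costs two messages of $d$ qubits. Alice sends her copy. Bob erases it using his own
copy, applies the unitary, makes a new copy and returns it.
\item The phase $(-1)^{x_jy_j}$, with $j$ and any controls held in shared registers, costs two messages of one qubit. Bob
sends $y_j$, Alice applies the phase and returns the qubit, and Bob erases it.
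\end{enumerate}

Put $\theta=2^{-L/2}$, $T=\lceil1/(18\theta)\rceil$ and $\Phi=\ket+^{\otimes L}$. The protocol has rounds $t=0,\dots,T-1$ and
uses these registers:
\begin{itemize}
\item a shared \emph{flag} $F\in\{\idle,\act,\sto\}$, a shared row $S\in\{0,\dots,M\}$ and a shared $L$-qubit column $Z$,
initially in the state $\ket{\idle}\ket0\Phi$;
\item for each round $t$ and row $s\in[M]$, a shared $L$-qubit \emph{slot} $Z_{t,s}$, initially $\Phi$, and a \emph{record}
qubit for Alice, initially $\ket0$;
\item fresh work registers for each step, initially zero.
\end{itemize}

To \emph{record} a slot $Z_{t,s}$ is to add the bit $y_{s,Z_{t,s}}$ to its record. Let $\Omega_t$ be the state of the slots,
records and work registers obtained from their initial state by recording all slots of rounds before $t$. Put
$\xi_t=\ket{\idle}\ket0\Phi\otimes\Omega_t$. The protocol starts in $\xi_0$.

Suppose that $(s^*,z^*)$ is the only intersection. For $1\le\ell\le L$, define
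\[
 \Phi_\ell=(-1)^{z^*_\ell}\,\ket+^{\otimes(\ell-1)}\ket-\ket{z^*_{\ell+1}\cdots z^*_L}.
\]
The vectors $\Phi,\Phi_1,\dots,\Phi_L$ are orthonormal. Expanding the qubits of $\ket{z^*}$ one at a time in the basis
$\ket\pm$ gives
\begin{equation}\label{eq:levels}
 \ket{z^*}=\theta\Phi+\sum_{\ell=1}^L2^{-\ell/2}\Phi_\ell .
\end{equation}
Define also
\[
 \alpha_t=\ket{\act}\ket{s^*}\ket{z^*}\otimes\Omega_t,\qquad
 \varsigma_t=\ket{\sto}\ket{s^*}\ket{z^*}\otimes\Omega_t .
\]
For $t\le t'<T$, let $\pi_t(t',\ell)$ be $\xi_t$ with the state $\Phi$ of slot $Z_{t',s^*}$ replaced by $\Phi_\ell$. For fixed
$t$, the vectors $\xi_t,\alpha_t,\varsigma_t$ and all the $\pi_t(t',\ell)$ are orthonormal.

\subsection{Querying one round of slots}

The \emph{query} $Q_t$ consists of four steps, all performed coherently.
\begin{enumerate}
\item Bob sends the $M$ bits $y_{s,Z_{t,s}}$, keeping no copy. They become Alice's records for round $t$.
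\item If $F=\idle$, Alice finds the least row $s$ whose record and whose bit $x_{s,Z_{t,s}}$ are both $1$. She writes it into a
fresh shared register $H$, by making two copies and sending one. If there is no such row, or if $F\ne\idle$, she writes $0$.
\item If $H\ne0$, the parties swap $Z$ with $Z_{t,H}$. Bob then sends one qubit, which holds the new value $y_{H,Z_{t,H}}$ if
$H\ne0$ and holds $0$ otherwise. If $H\ne0$, Alice swaps this qubit with the record of $Z_{t,H}$ and then flips the qubit. The
old record was $1$, so the qubit ends in $\ket0$.
\item For every $s\in[M]$, they exchange the values $(\idle,0,s)$ and $(\act,s,0)$ of $(F,S,H)$.
\end{enumerate}
There are three messages. Alice sends $O(\log(2M))$ qubits and Bob sends $M+1$.

\begin{lemma}\label{lem:query}
On disjoint inputs, $Q_t\xi_t=\xi_{t+1}$. On inputs with a unique intersection, the following hold.
\begin{enumerate}
\item $Q_t\varsigma_t=\varsigma_{t+1}$.
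\item $Q_t\xi_t=\xi_{t+1}+\theta(\alpha_{t+1}-\xi'_{t+1})$, where $\xi'_{t+1}$ is $\xi_{t+1}$ with the slot $Z_{t,s^*}$ and its
record replaced by $\ket{z^*}\ket1$.
\item $Q_t\sum_\ell2^{-\ell/2}\pi_t(t,\ell)=\alpha_{t+1}-\theta Q_t\xi_t$.
\item If $v$ is a linear combination of the $\pi_t(t',\ell)$ with $t'>t$, and $v'$ is the same combination of the
$\pi_{t+1}(t',\ell)$, then $\norm{Q_tv-v'}=\sqrt2\,\theta\norm v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=\sto$, or if $F=\idle$ and no slot of round $t$ points to an intersection, then $H=0$ and the query only records the slots.
This proves the claim on disjoint inputs and part~1.

Next let $F=\idle$, $S=0$ and $Z_{t,s^*}=z^*$. The net effect of the query is to swap $Z_{t,s^*}$ with $Z$, record all slots of
round $t$, and set $(F,S)=(\act,s^*)$. All work registers end at zero. So if the slot $Z_{t,s^*}$ in $\xi_t$ is replaced by
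$\ket{z^*}$, the resulting vector is mapped to $\alpha_{t+1}$. Part~3 now follows from~\eqref{eq:levels}. Part~2 follows by writing
$\Phi=\theta\ket{z^*}+(\Phi-\theta\ket{z^*})$, since the second term is only recorded.

Finally, $v$ differs from $\xi_t$ only in a tensor factor consisting of later slots, on which $Q_t$ does not act. Part~4 therefore
follows from part~2 and $\alpha_{t+1}\perp\xi'_{t+1}$.
\end{proof}

\subsection{Loading a window of slots}

The next operation writes the component $\Phi_\ell$ into the slots of many future rounds, in superposition, and returns the flag to
$\idle$.

\begin{lemma}\label{lem:load}
Let $\mathcal T=\{t,\dots,t+W-1\}$ be a set of rounds with $1\le W\le2^\ell$. There is a unitary operation $\mathrm{Load}(\ell,\mathcal T)$
with $O(2^{\ell/2})$ messages and $O(\log(2M)+\ell2^{\ell/2})$ qubits of communication that fixes $\xi_t$ on every input. On inputs with
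a unique intersection, it also fixes $\varsigma_t$ and every $\pi_t(t',\ell')$ with $\ell'>\ell$, and it maps
\[
 \alpha_t\longmapsto\frac1{\sqrt W}\sum_{t'\in\mathcal T}\pi_t(t',\ell).
\]
\end{lemma}

\begin{proof}
There are three stages. The first two are controlled on $F=\act$ and do nothing otherwise.

\emph{Stage 1: turn $\ket{z^*}$ into $\Phi_\ell$ in the register $Z$.}
Given $S=s^*$ and the last $L-\ell$ bits of $z^*$, exactly one value of the first $\ell$ bits is an intersection. We use exact amplitude
amplification~\cite{BHMT02} on these bits. Let $j=\lceil\frac\pi42^{\ell/2}\rceil$, and prepare a shared work qubit with amplitude
$2^{\ell/2}\sin\frac\pi{4j+2}\le1$ on $\ket1$. Mark a basis state if it is an intersection and the work qubit is $1$. Starting from the
uniform superposition, the marked amplitude is $\sin\frac\pi{4j+2}$, and $j$ Grover iterations raise it to exactly $1$. Then flip the work
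qubit back to $0$. This defines a unitary $G$ with
\[
 G\,\ket+^{\otimes\ell}\ket{z^*_{\ell+1}\cdots z^*_L}=\ket{z^*}.
\]
Each iteration needs $O(1)$ messages of $O(\ell)$ qubits. Apply a Pauli $Z$ gate to qubit $\ell$, then $G^{-1}$, then the same Pauli gate
again. The result is $\Phi_\ell$.

\emph{Stage 2: move it into a slot.}
Put a fresh shared register $\Theta$ of $\ell$ qubits into the uniform superposition over $\{0,\dots,W-1\}$. Swap $Z$ with
$Z_{t+\Theta,S}$ whenever this slot lies in $\mathcal T\times[M]$. Now $Z$ holds $\Phi$, and the slot $Z_{t+\Theta,s^*}$ holds $\Phi_\ell$.

\emph{Stage 3: erase $F$, $S$ and $\Theta$.}
Label the slots in $\mathcal T\times[M]$ by distinct nonzero strings of length $d=\lceil\log(MW+1)\rceil$. Take a fresh shared register $J$ of
$d$ qubits, and define an operation $\mathcal D$ as follows. Apply Hadamard gates to $J$. Flip qubit $\ell$ of every slot whose label has odd
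inner product with $J$. Apply Hadamard gates to $J$ again. The middle step is a permutation, so $\mathcal D$ costs $O(1)$ messages of $d$
qubits. It extracts a Hamming-code syndrome by phase kickback, as in~\cite{BV97}. If qubit $\ell$ is $\ket+$ in all these slots, then
$\mathcal D$ acts trivially. If it is $\ket-$ in one slot and $\ket+$ in the others, then $\mathcal D$ adds the label of that slot to $J$ and
changes nothing else.

Apply $\mathcal D$. If $J$ holds the label of $(t',s)$, exchange the values $(\act,s,t'-t)$ and $(\idle,0,0)$ of $(F,S,\Theta)$. Apply $\mathcal D$
again to clear $J$. Qubit $\ell$ of $\Phi_\ell$ is $\ket-$, so $\alpha_t$ is mapped as claimed.

The vectors $\xi_t$, $\varsigma_t$ and $\pi_t(t',\ell')$ with $\ell'>\ell$ are not active. In each of them, qubit $\ell$ is $\ket+$ in every slot
of the window. All three stages therefore fix them.
\end{proof}

\subsection{The protocol for a unique intersection}

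\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $W_\ell=2^{\lfloor3\ell/4\rfloor}$. Then $W_{\ell'}$ divides $W_\ell$ for $\ell'\le\ell$, and
$\sum_\ell W_\ell2^{-\ell}\le\sum_{\ell\ge1}2^{-\ell/4}<6$. A \emph{rotation} is a unitary on $F$ that fixes $\ket\idle$. Round $t$ has two parts.
\begin{enumerate}
\item If $t>0$, go through the levels $\ell$ with $W_\ell\mid t$ in decreasing order. For each, apply a rotation and then
$\mathrm{Load}(\ell,\mathcal T)$, where $\mathcal T=\{t':t\le t'<\min(t+W_\ell,T)\}$.
\item Apply $Q_t$ and then a rotation.
\end{enumerate}
The rotations are specified below and do not depend on the inputs. At the end, Bob measures $F$ and reports an intersection if $F=\sto$.

\emph{Cost.}
Level $\ell$ is loaded at most $T/W_\ell$ times. The loads and their rotations therefore use
\[
 \sum_\ell\frac T{W_\ell}\,O\bigl(\log(2M)+\ell2^{\ell/2}\bigr)=O(T\log(2M))
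\]
qubits and $\sum_\ell(T/W_\ell)\,O(2^{\ell/2})=O(T)$ messages. Adding the $T$ queries gives the stated bounds, since $T=O(2^{L/2})$.

\emph{Disjoint inputs.}
Loads and rotations fix $\xi_t$, and $Q_t\xi_t=\xi_{t+1}$. The final state is $\xi_T$, so Bob reports nothing.

\emph{A test vector.}
Now suppose that there is a unique intersection. For the analysis we maintain a set $\mathcal P$ of \emph{pending} pairs $(t',\ell)$. Initially it
consists of all pairs with $0\le t'<\min(W_\ell,T)$. The operation $\mathrm{Load}(\ell,\mathcal T)$ adds $\mathcal T\times\{\ell\}$, and the query $Q_t$
removes all pairs with $t'=t$. This schedule has three properties.
\begin{itemize}
\item At most $W_\ell$ pairs of level $\ell$ are pending at any time. So $m(\mathcal P)=\sum_{(t',\ell)\in\mathcal P}2^{-\ell}$ is less than $6$.
\item Just before level $\ell$ is loaded, all pending pairs have level greater than $\ell$. Indeed, for $\ell'\le\ell$ we have $W_{\ell'}\mid t$, so the
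previous window of level $\ell'$ has ended, and the next has not been loaded.
\item Just before $Q_t$, the pair $(t,\ell)$ is pending for every $\ell$.
\end{itemize}
Define
\[
 \eta=\sqrt{6-m(\mathcal P)}\;\varsigma_t+\sum_{(t',\ell)\in\mathcal P}2^{-\ell/2}\pi_t(t',\ell).
\]
This vector is not a state of the protocol. We will show that its overlap with the true state grows in every round.

Suppose that a load raises $m(\mathcal P)$ from $m$ to $m'$. Choose the preceding rotation to map $\sqrt{6-m}\ket\sto$ to
$\sqrt{6-m'}\ket\sto+\sqrt{m'-m}\ket\act$. Since $m'-m=\abs{\mathcal T}2^{-\ell}$, Lemma~\ref{lem:load} shows that the rotation and the load together
map the old $\eta$ exactly to the new $\eta$.

Just before $Q_t$, write $m=m(\mathcal P)$ and put
\[
 \eta^+=\sqrt{6-m}\;\varsigma_{t+1}+\sqrt{1-\theta^2}\;\alpha_{t+1}
 +\sum_{(t',\ell)\in\mathcal P,\ t'>t}2^{-\ell/2}\pi_{t+1}(t',\ell).
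\]
Parts 1, 3 and 4 of Lemma~\ref{lem:query} give
\begin{equation}\label{eq:drift}
 \norm{Q_t\eta-\eta^+}\le\theta+\bigl(1-\sqrt{1-\theta^2}\bigr)+\sqrt{12}\,\theta\le6\theta .
\end{equation}
The query lowers $m(\mathcal P)$ by $\sum_\ell2^{-\ell}=1-\theta^2$. Choose the rotation after $Q_t$ to map
$\sqrt{6-m}\ket\sto+\sqrt{1-\theta^2}\ket\act$ to $\sqrt{7-m-\theta^2}\ket\sto$. It then maps $\eta^+$ exactly to the new $\eta$.

\emph{Progress.}
Let $\psi$ be the true state. Initially $\langle\eta,\psi\rangle=\langle\eta,\xi_0\rangle=0$. By the choices above, this overlap changes only at queries.
Just before $Q_t$, write $\psi=\xi_t+\delta$. Loads and rotations fix $\xi_t$, so part~2 of Lemma~\ref{lem:query} gives
$\norm\delta\le\sqrt2\,t\theta$. Also $\langle\eta,\psi\rangle=\langle\eta,\delta\rangle$, because $\eta\perp\xi_t$.

The vector $\eta^+$ is orthogonal to both $\xi_{t+1}$ and $\xi'_{t+1}$. Indeed, each of its terms either is not idle or has some $\Phi_\ell$ in a later
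slot. Hence $\langle\eta^+,Q_t\xi_t\rangle=\theta\sqrt{1-\theta^2}\ge\theta/2$. Since $Q_t$ preserves inner products, \eqref{eq:drift} gives
\begin{align*}
 \operatorname{Re}\langle\eta^+,Q_t\psi\rangle
 &=\theta\sqrt{1-\theta^2}+\operatorname{Re}\langle\eta,\delta\rangle
 +\operatorname{Re}\langle\eta^+-Q_t\eta,\,Q_t\delta\rangle\\
 &\ge\operatorname{Re}\langle\eta,\psi\rangle+\frac\theta2-9t\theta^2 .
\end{align*}
Sum over $t$ and use $(T-1)\theta\le1/18\le T\theta$. At the end,
\[
 \operatorname{Re}\langle\eta,\psi\rangle\ge T\theta\Bigl(\frac12-\frac92(T-1)\theta\Bigr)\ge\frac1{72}.
\]
At that point no pair is pending, so $\eta=\sqrt6\,\varsigma_T$. Bob therefore finds $F=\sto$ with probability at least $1/(6\cdot72^2)$.
\end{proof}

\subsection{Removing the promise}

We subsample at geometric rates, as in~\cite{YZ26}. The number of rows stays the same at every rate.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
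Let $M=\lceil n/k^2\rceil$, and let $L\ge1$ be least with $2^L\ge k^2$. For each $j=0,\dots,L$, the parties use shared randomness to draw $M2^j$
coordinates independently and uniformly from $[n]$. For $j=0$, Bob sends his $M$ sampled bits, and Alice replies with one bit saying whether she sees an
intersection. For $j\ge1$, they run Proposition~\ref{prop:unique} on the sampled strings, with parameters $M$ and $j$. Bob reports an intersection if some
test does. This never happens on disjoint inputs.

Suppose that a fraction $q\ge1/n$ of the coordinates are intersections. If $Mq>1/2$, the test $j=0$ succeeds with probability at least $1-e^{-1/2}$.
Otherwise, since $M2^Lq\ge1$, there is a $j\in\{1,\dots,L\}$ such that $N=M2^j$ satisfies $1/2<Nq\le1$. That sample contains exactly one intersection with
probability
\[
 Nq(1-q)^{N-1}\ge\tfrac12(1-1/N)^{N-1}\ge\frac1{2e}.
\]
In both cases Bob reports an intersection with probability $\Omega(1)$. A constant number of independent repetitions brings the error below any fixed positive
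constant.

Since $\sum_{j\le L}2^{j/2}=O(k)$, there are $O(k)$ messages. Alice sends $O(k\log(2M))=O(k\log(2n/k^2))$ qubits, and Bob sends $O(kM)=O(n/k)$ qubits.
\end{proof}

Apart from shared randomness, the protocol consumes $O(\frac nk\log(2k))$ EPR pairs. If only shared randomness is available, Bob can prepare and send these pairs,
which multiplies his cost by $O(\log(2k))$. We do not know whether this factor is necessary without prior entanglement.

\section{Matching the Bounds}\label{sec:matching}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Part 1, lower bound.}
Put $\lambda=\log(2+n/a^2)$. Theorem~\ref{thm:lower}, with the roles exchanged if necessary, gives $(a+1)(b^*+1)\ge c'n$ for a constant $c'>0$. So
$b^*+1\ge c'n/(2a)$. If $n/a^2\le4/c'$, then $\lambda=O(1)$ and this is the required bound. Otherwise $b^*\ge a$ and $b^*/(a+1)\ge c'n/(8a^2)$. Hence
$\log(2+b^*/(a+1))=\Omega(\lambda)$. Applying Theorem~\ref{thm:lower} again gives $b^*(1+a/\lambda)=\Omega(n)$, that is, $b^*=\Omega(\min\{n,n\lambda/a\})$.

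\emph{Part 1, upper bound.}
Bob can send $y$ and Alice can return the answer, so $b^*\le n$. Let $k=\lfloor a/(K\lambda)\rfloor$ for a large constant $K$. If $k=0$, then $n\le Kn\lambda/a$ and
we are done. Otherwise $k\ge a/(2K\lambda)$, and
\[
 \log(2n/k^2)\le\log(8K^2)+2\log\lambda+\lambda\le\bigl(3+\log(8K^2)\bigr)\lambda .
\]
In the protocol of Theorem~\ref{thm:upper}, Alice then sends $O(a(\log K)/K)$ qubits, which is at most $a$ when $K$ is large enough. Bob sends $O(n/k)=O(n\lambda/a)$
qubits.

\emph{Part 2.}
If $b\ge n/2$, Bob sends $y$ and Alice returns the answer. Otherwise put $\lambda=\log(2+b/(a+1))\ge1$ and $z=ab/n$. The hypothesis gives $r\ge n/b$ and
$a/\lambda\ge n/b-1\ge n/(2b)$. Thus $z\ge\lambda/2\ge1/2$ and $b\ge\sqrt{n/2}$. Let $k=\min\{\lceil n/b\rceil,\lfloor\sqrt n\rfloor\}$. Then $k\le r$ and
$k=\Theta(n/b)$. The protocol of Theorem~\ref{thm:upper} has $O(r)$ messages, and Bob sends $O(b)$ qubits. Since $b^2/n=zb/a$, we have
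$\log(2n/k^2)=O(\lambda+z)=O(z)$. So Alice sends $O(zn/b)=O(a)$ qubits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:and}]
Apply Theorem~\ref{thm:and} with $I_A=I_B=I:=\QIC(\Pi,\mu_p)$. It gives $I=\Omega(1/r)$. For $p>0$ it also gives $I+I^2/p=\Omega(1)$, and hence $I=\Omega(\sqrt p)$.

For the upper bound, let $k=\lfloor c''\min\{r,p^{-1/2}\}\rfloor$ for a small constant $c''>0$. If $k=0$, Alice sends her bit, at cost $O(1)=O(1/r+\sqrt p)$. Otherwise take
the protocol of Theorem~\ref{thm:upper} with $n=k^2$ and error $1/4$. It has at most $r$ messages and communicates $O(k)$ qubits, and $np\le1/12$. Lemma~\ref{lem:embedding}
turns it into a protocol for $\AND$ with error at most $1/3$ and information cost $O(1/k)=O(1/r+\sqrt p)$.
\end{proof}

\end{document}
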